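\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\bn}{\mathrm{bn}}

\begin{document}

\title{How flammable can a sparse graph be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fire starts at a random vertex of a graph $G$, and $k$ vertices may be protected before each step of its spread. The surviving rate $\rho_k(G)$ is the expected fraction of vertices saved under optimal play. Pra\l{}at found the threshold $\tau_k$ below which a bound on the average degree keeps $\rho_k(G)$ away from zero.

For every $k\ge1$ and every $d\le\tau_k$, we determine asymptotically the least surviving rate of a graph with average degree at most $d$. For connected graphs and $d\ge 2$ it is $(\tau_k-d)/(\tau_k-2)$, and for arbitrary graphs it is an explicit piecewise quadratic function of $d$. More generally, we find both the threshold and the least surviving rate whenever the number of firefighters per round is positive and non-increasing.
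\end{abstract}

\section{Introduction}

Hartnell's \emph{firefighter problem}~\cite{H} is a one-player game on a finite simple graph $G=(V,E)$. At time $0$ a single vertex $v$ is burning. In each round $t=1,2,\ldots$ the firefighter protects at most $k$ vertices that are not burning, after which every unprotected neighbour of a burning vertex catches fire. Both states are permanent, and a vertex that never catches fire is \emph{saved}. The early literature is surveyed in~\cite{FM}.

Write $\sn_k(G,v)$ for the largest number of vertices that can be saved. The \emph{surviving rate} of an $n$-vertex graph is
$$
\rho_k(G)=\frac1{n^2}\sum_{v\in V}\sn_k(G,v);
$$
see Cai and Wang~\cite{CW}, and~\cite{FHLS} for an equivalent parameter. Cai, Cheng, Verbin and Zhou~\cite{CCVZ} showed that trees have $\rho_1\ge 1-O(\log n/n)$, and that the error term has the right order. At the other extreme, $\rho_1(K_{2,n})$ tends to zero although the average degree is below $4$.

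\bigskip

Wang, Finbow and Wang~\cite{WFW} proved that $\rho_1$ stays away from zero if the average degree is at most $8/3-\eps$. The exact thresholds were then found by Pra\l{}at. Put $\tau_1=\frac{30}{11}$, and $\tau_k=k+2-\frac1{k+2}$ for $k\ge2$.

\begin{theorem}[\cite{P1,P2}]\label{thm:old}
Let $\eps>0$, and let $G$ have at least two vertices and average degree at most $\tau_k-\eps$. If $k\ge2$, then $\rho_k(G)\ge\frac{2\eps}{5\tau_k}$. If $k=1$ and $\eps<\frac12$, then $\rho_1(G)\ge\frac{\eps}{30}$. No $\tau_k$ can be replaced by a larger number.
\end{theorem}

This locates the point at which the least surviving rate vanishes, but does not give its value below that point. Later work has concentrated on planar graphs (see~\cite{G1,G2}), and we know of no improvement of these bounds for general graphs.

\bigskip

Here we determine the least surviving rate. We also let the number of firefighters vary, as Esperet, van den Heuvel, Maffray and Sipma~\cite{EHMS} and Gordinowicz~\cite{G1} did for planar graphs by giving the first round an extra firefighter or two. A \emph{schedule} is a non-increasing sequence $f=(f_1,f_2,\ldots)$ of positive integers. At most $f_t$ vertices may be protected in round $t$, and $\sn_f$ and $\rho_f$ are defined accordingly. We always write $k=f_1$. Every schedule has exactly one of the following five types, and the table defines its threshold $\tau(f)$.
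$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
\text{type}&\text{condition}&\tau(f)\\ \hline
\text{A}& f_3=k\ge2 & k+2-\frac1{k+2}\\
\text{B}& f_2=k>f_3 & k+1+\frac{k+1}{2k+3}\\
\text{C}& f_t=k-1\text{ for all }t\ge2 & k+1+\frac{k-1}{2k+1}\\
\text{D}& f_2<k,\text{ and }f_t\le k-2\text{ for some }t & k+1\\
\text{E}& k=1 & \frac{30}{11}
\end{array}
$$
The constant schedule $(k,k,\ldots)$ has type A or E and threshold $\tau_k$. For $\tau>2$ and $0\le d\le\tau$, define
$$
\phi_\tau(d)=
\begin{cases}
1-\dfrac{d^2}{\tau^2} & \text{if }\tau\le4,\\[3mm]
1-\dfrac{d^2}{8(\tau-2)} & \text{if }\tau>4\text{ and }d\le4,\\[3mm]
\dfrac{\tau-d}{\tau-2} & \text{if }\tau>4\text{ and }d\ge4.
\end{cases}
$$

\begin{theorem}\label{thm:lower}
Let $f$ be a schedule and $\tau=\tau(f)$. There is a constant $C=C(f)$ such that, for all $0\le d\le\tau$, every graph $G$ with $n\ge2$ vertices and average degree at most $d$ satisfies
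$$
\rho_f(G)\ge\left(1-\frac{C\log n}{n}\right)\phi_\tau(d).
$$
If $G$ is connected and $d\ge2$, then $\phi_\tau(d)$ may be replaced by $\frac{\tau-d}{\tau-2}$.
\end{theorem}

Both bounds are asymptotically attained, for every schedule and every $d$.

\begin{theorem}\label{thm:upper}
Let $f$ be a schedule, let $\tau=\tau(f)$, and fix $0\le d\le\tau$. For all large $n$ there is an $n$-vertex graph $G$ with average degree at most $d$ and
$$
\rho_f(G)\le\phi_\tau(d)+o(1).
$$
If $d\ge2$, there is also a connected such graph with $\rho_f(G)\le\frac{\tau-d}{\tau-2}+o(1)$. When $f$ is constant and $k\ge2$, both $o(1)$ terms may be taken to be $O(\log n/n)$.
\end{theorem}

For constant schedules and $d=\tau_k-\eps$ with $\eps$ small, the old and new bounds compare as follows. The last two columns give the true limiting values.
$$
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c|c}
&\text{Theorem~\ref{thm:old}}&\text{all graphs}&\text{connected graphs}\\ \hline
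k=1&\frac1{30}\eps&\frac{11}{15}\eps-\frac{121}{900}\eps^2&\frac{11}{8}\eps\\
k=2&\frac8{75}\eps&\frac{8}{15}\eps-\frac{16}{225}\eps^2&\frac47\eps\\
k\ge3&\frac{2}{5\tau_k}\eps&\frac1{\tau_k-2}\eps&\frac1{\tau_k-2}\eps
\end{array}
$$
We always have $\phi_\tau(\tau-\eps)\ge\eps/\tau$, and the error in Theorem~\ref{thm:lower} is multiplicative. So once $n$ is large in terms of $k$, Theorem~\ref{thm:lower} is stronger than the bounds of Theorem~\ref{thm:old} for every $\eps$. Since $\phi_\tau(\tau)=0$, our theorems also show that $\tau(f)$ is the exact threshold for $f$. To our knowledge this is new for non-constant schedules. In particular, the threshold $\tau_k$ for $k\ge2$ needs $k$ firefighters in the first three rounds only, and a single one afterwards.

\section{Sparse graphs survive at rate at least $\phi_\tau(d)$}

This section contains the proof of Theorem~\ref{thm:lower}. Like the arguments in~\cite{WFW,EHMS,P1,P2}, it uses discharging to count good starting vertices, and our rule for type A is the one in~\cite{P2}. The idea of leading the fire along a path or around a cycle is also known; see~\cite{FKMR,P1}. To reach the optimal constants we discharge $\deg(v)-2$ in the $2$-core rather than $\deg(v)$ in $G$, and we control the cycles with the Erd\H{o}s--P\'osa theorem.

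Fix $f$, put $\tau=\tau(f)$ and $\sigma=\tau-2>0$, and drop the subscript $f$. Constants may depend on $f$. For an $n$-vertex graph $G$, let $\bn(G,v)=n-\sn(G,v)$ and $L=\log_2(2n)$. An instruction to protect a vertex that is already burning or protected is skipped. The main step is the following bound, which contains the bound for trees from~\cite{CCVZ}.

\begin{proposition}\label{prop:main}
There is a constant $C$ such that every connected graph $G$ with $n\ge1$ vertices and $m$ edges satisfies
$$
\sum_{v\in V}\sn(G,v)\ge(n-b)(n-CL),\quad\text{where}\quad b=\min\Big\{n,\ \frac2\sigma\max\{m-n,0\}\Big\}.
$$
\end{proposition}

We begin with two simple lemmas. The second uses the heavy children of Sleator and Tarjan~\cite{ST}.

\begin{lemma}\label{lem:time}
If, in some play starting at $v$, the fire spreads in each of the first $D$ rounds, then $\sn(G,v)\ge D$.
\end{lemma}

\begin{proof}
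Let $u_t$ be a vertex that catches fire in round $t$. Repeat the play, but in each round $t\le D$ in which no new vertex was protected, protect $u_t$. Extra protection can only shrink the set of vertices burning at any given time, so all moves are legal. The vertices $u_t$ are distinct and were never protected in the original play. Hence the new play protects at least $D$ vertices.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $T\subseteq G$ be a rooted tree with $p$ non-root vertices, and suppose that $T$ contains every edge of $G$ incident with one of them. Then the sum of $\bn(G,v)$ over the non-root vertices of $T$ is at most $2pL$.
\end{lemma}

\begin{proof}
Let $T_v$ consist of $v$ and its descendants. If $v$ has children, let $v^+$ be a child with $|T_{v^+}|$ largest, and put $A_v=T_v\setminus T_{v^+}$. For a leaf put $A_v=\{v\}$. When the fire starts at a non-root vertex $v$, protect the parent of $v$ in round $1$ and $v^{++}$ in round $2$. Only vertices of $A_v\cup A_{v^+}$ can burn. (Terms that do not exist are ignored.) As $v\mapsto v^+$ is injective, the sum in question is at most $2\sum_v|A_v|$, taken over the non-root vertices.

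If $u\in A_v\setminus\{v\}$, then $u\in T_x$ for a child $x\ne v^+$ of $v$, and $|T_v|\ge2|T_x|$. So each non-root vertex $u$ lies in at most $1+\log_2n=L$ of the sets $A_v$.
\end{proof}

If $G$ is a tree, Lemma~\ref{lem:tree} gives $\sum_v\bn(G,v)\le n+2nL\le3nL$, which proves Proposition~\ref{prop:main} in this case. Until the proposition is proved, we therefore assume that $G$ is connected and has a cycle.

Let $H$ be the $2$-core of $G$, obtained by repeatedly deleting vertices of degree one, and let $p=n-|V(H)|$. \emph{Degrees and neighbours now refer to $H$}, and a $j$-vertex is a vertex of degree $j$. All degrees are at least $2$, and
\begin{equation}\label{eq:excess}
\sum_{v\in V(H)}(\deg(v)-2)=2(m-n).
\end{equation}
Let $w(v)$ be the order of the tree hanging from $v\in V(H)$, counting $v$ itself, and let $w(Z)=\sum_{v\in Z}w(v)$. Then $w(V(H))=n$ and $w(Z)\le|Z|+p$. If a strategy in $H$ confines the fire to $Z$, then the same strategy in $G$ loses at most $w(Z)$ vertices.

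Call $v\in V(H)$ \emph{easy} if $H$ has a non-backtracking walk $v=v_0,v_1,\ldots,v_j$ with $0\le j\le3$ in which each $v_i$ has at most $f_{i+1}$ neighbours other than $v_{i-1}$ and $v_{i+1}$. Here $v_{-1}$ and $v_{j+1}$ are ignored. Every vertex of degree at most $k$ is easy, and every easy vertex has degree at most $k+1$. Let $g$ be the number of easy vertices, and put $K=4(k+2)^3$.

\begin{lemma}\label{lem:easy}
The sum of $\bn(G,v)$ over the easy vertices is at most $4g+Kp$.
\end{lemma}

\begin{proof}
Fix a walk for each easy vertex $v$. In round $i+1$ protect the neighbours of $v_i$ other than $v_{i-1}$ and $v_{i+1}$. By induction, $v_i$ is the only vertex of $H$ that can catch fire in round $i$, and none does after round $j$. Thus $\bn(G,v)\le4+\sum_u(w(u)-1)$, where $u$ runs over the vertices of the walk. All vertices on these walks have degree at most $k+2$, so a given $u$ lies on at most $K$ of them. Finally, $\sum_{u\in V(H)}(w(u)-1)=p$.
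\end{proof}

For types C and E we also have to lead the fire around cycles. We define a set of \emph{active} vertices and a subgraph $F$ of $H$.
\begin{itemize}
\item For type C, the active vertices are the $(k+1)$-vertices that are not easy, and $F$ is the subgraph they induce.
\item For type E, a $4$-vertex is \emph{weak} if at least three of its neighbours are $2$-vertices. The active vertices are the $2$-vertices with two weak neighbours; these are not easy. The graph $F$ consists of the weak vertices, the active vertices, and the edges joining a weak vertex to an active one.
\item For types A, B and D, no vertex is active and $F$ is empty.
\end{itemize}
An active vertex $v$ is \emph{light} if $\bn(G,v)\le n/3$, and \emph{heavy} otherwise. Let $F^*$ be $F$ with the light vertices deleted, and let $\xi=|E(F^*)|-|V(F^*)|$. Define the \emph{cost} of $v\in V(H)$ by
$$
c(v)=\begin{cases}0&\text{if $v$ is easy},\\ 1/3&\text{if $v$ is light},\\ 1&\text{otherwise},\end{cases}
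$$
and put $b'=\sum_{v\in V(H)}c(v)$.

\begin{lemma}\label{lem:discharge}
We have $\sigma b'\le2(m-n)+\max\{\xi,0\}$.
\end{lemma}

\begin{proof}
Give each $v\in V(H)$ the charge $\deg(v)-2\ge 0$. By~\eqref{eq:excess} the total is $2(m-n)$. We move charge so that $v$ ends with at least $\sigma c(v)$, apart from a deficit governed by $\xi$.

\emph{Type D.} A vertex that is not easy has degree at least $k+1=\tau$, so no charge needs to move.

\emph{Types A and B.} Let $\theta=\frac1{k+2}$ for type A and $\theta=\frac1{2k+3}$ for type B. In both cases $\tau=(k+1)(1+\theta)$. Every vertex of degree at least $k+2$ sends $\theta$ to each non-easy neighbour of degree $k+1$. Since $f_2=k$, a non-easy $(k+1)$-vertex has only neighbours of degree at least $k+2$, so it ends with $(k+1)(1+\theta)-2=\sigma$.

For type B, each sender keeps at least $(k+2)(1-\theta)-2=\sigma$. For type A, a sender of degree at least $k+3$ keeps at least $(k+3)(1-\theta)-2=\sigma$. A $(k+2)$-vertex sends at most once, because if it has two neighbours of degree $k+1$, then $f_3=k$ makes both of them easy. It therefore keeps at least $k-\theta=\sigma$.

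\emph{Type C.} Let $\theta=\frac1{2k+1}$, so that $\sigma=(k-1)(1+\theta)=(2k^2-2)\theta$. Every non-heavy vertex of degree at least $k+1$ sends $\theta$ to each heavy neighbour. A vertex of degree at least $k+2$ keeps at least $(k+2)(1-\theta)-2=\sigma$. An easy or light $(k+1)$-vertex keeps at least
$$
k-1-(k+1)\theta=(2k^2-2k-2)\theta\ge\sigma/3,
$$
where we used $k\ge2$. A heavy vertex is not easy, so it has no neighbour of degree at most $k$. If it has $j$ neighbours in $F^*$, it ends with $k-1+(k+1-j)\theta=\sigma+(2-j)\theta$. Summing gives $2(m-n)\ge\sigma b'-2\theta\xi$, and $2\theta<1$.

\emph{Type E.} Here $\sigma=\frac8{11}$. Multiply all charges by $11$, so that the target for $v$ is $8c(v)$. A non-easy $2$-vertex has no neighbour of degree $2$.

Call a $3$-vertex $z$ \emph{special} if it has a non-easy neighbour $x$ of degree $2$. The other two neighbours of $z$ then have degree at least $3$, since a walk $x,z,x'$ with $\deg(x')=2$ would make $x$ easy. Neither of them is special, since a walk $x,z,z',x'$ with $\deg(z')=3$ and $\deg(x')=2$ would also make $x$ easy (even if $x'=x$). We use two rules.
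\begin{itemize}
\item A weak vertex sends $3$ to each neighbour.
\item Any other vertex of degree at least $3$ sends $5$ to each non-easy neighbour of degree $2$, and $1$ to each special neighbour.
\end{itemize}
A vertex of degree $j\ge5$ keeps at least $11(j-2)-5j\ge8$. A $4$-vertex, weak or not, sends at most $12$ and keeps at least $10$. A non-special $3$-vertex keeps at least $11-3=8$, and a special one ends with at least $11-5+1+1=8$. A $2$-vertex that is neither easy nor active receives at least $5+3=8$. An active vertex receives $6$, which suffices if it is light and is $2$ short if it is heavy.

Suppose there are $x$ heavy and $y$ weak vertices. Each weak vertex has $2$ to spare, so $22(m-n)\ge8b'-2(x-y)$. Since $\xi=2x-(x+y)=x-y$, the lemma follows.
\end{proof}

It remains to control $\xi$. We use the theorem of Erd\H{o}s and P\'osa~\cite{EP} in the following form: there is an absolute constant $K_0$ such that every graph without six vertex-disjoint cycles has a set of at most $K_0$ vertices meeting all of its cycles.

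\begin{lemma}\label{lem:cycles}
We have $\xi\le K_0(k+3)$. Moreover, if $F^*$ contains a cycle and $n\ge24$, then $\sum_{v\in V}\sn(G,v)\ge n^2/100$.
\end{lemma}

\begin{proof}
Only types C and E need attention. Let $Q$ be a cycle of $F^*$. For type C put $Z(Q)=V(Q)$. For type E let $Z(Q)$ consist of the weak vertices of $Q$ and all their neighbours of degree $2$. We claim that a fire starting at an active vertex of $Q$ can be confined in $H$ to $Z(Q)$, with at most two vertices of $H$ catching fire in each round.

For type C, write $Q=v_0v_1\cdots v_{\ell-1}v_0$, with the fire at $v_0$. In round $1$ protect the $k$ neighbours of $v_0$ other than $v_1$; one of them is $v_{\ell-1}$. In round $i+1$, for $1\le i\le\ell-2$, protect the $k-1$ neighbours of $v_i$ other than $v_{i-1}$ and $v_{i+1}$. Only $v_i$ can catch fire in round $i$, and the fire stops before $v_{\ell-1}$.

For type E, write $Q=x_0y_1x_1\cdots x_{\ell-1}y_\ell x_0$, with each $y_i$ weak and the fire at $x_0$. For $1\le i<\ell$, the vertex $y_i$ has a neighbour $x_i'\notin\{x_{i-1},x_i\}$ of degree $2$. Let $z_i$ be the fourth neighbour of $y_i$, and let $z_i'$ be the neighbour of $x_i'$ other than $y_i$. Protect $y_\ell$ in round $1$, then $z_i$ in round $2i$ and $z_i'$ in round $2i+1$. By induction, in round $2i-1$ only $y_i$ can catch fire, and only from $x_{i-1}$, while in round $2i$ only $x_i$ and $x_i'$ can catch fire. No two of the named vertices are assumed distinct beyond what was stated. Since $y_\ell$ is protected, the fire stops, and the claim holds.

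The active vertices of $Q$ are heavy, so the claim gives $w(Z(Q))>n/3$. If $Q_1,\ldots,Q_6$ were disjoint cycles of $F^*$, then each vertex would lie in at most two of the sets $Z(Q_i)$, and we would get $2n<\sum_iw(Z(Q_i))\le2n$. Hence deleting at most $K_0$ vertices turns $F^*$ into a forest. All degrees in $F^*$ are at most $k+3$, so $\xi\le K_0(k+3)$.

Now suppose that $F^*$ has a cycle $Q$ and that $n\ge24$. If $p\ge n/6$, then Lemma~\ref{lem:tree}, applied to the hanging trees, gives $\sum_v\sn(G,v)\ge p(n-2L)\ge n^2/12$. Suppose $p<n/6$. Then $|Z(Q)|>n/3-p>n/6$, so $Q$ has at least $|Z(Q)|/4>n/24$ active vertices. Start the fire at one of them, say $v$, and use the strategy above. If the fire spreads in $H$ for $D$ rounds, then by the claim and Lemma~\ref{lem:time},
$$
n-\sn(G,v)\le1+2D+p\le1+2\,\sn(G,v)+p.
$$
Thus $\sn(G,v)\ge(n-p-1)/3\ge n/4$, and the sum is at least $n^2/96$.
\end{proof}

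\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\Sigma=\sum_{v\in V}\sn(G,v)$ and $C_1=K+2$. We may assume that $n\ge24$ and $n\ge C_1L$, since for bounded $n$ a large $C$ makes the claimed bound non-positive.

Every non-easy $v\in V(H)$ has $\bn(G,v)\le c(v)n$, and $g+p\le n-b'$. Lemmas~\ref{lem:tree} and~\ref{lem:easy} therefore give
$$
n^2-\Sigma\le b'n+4g+Kp+2pL\le b'n+C_1L(n-b').
$$
In other words, $\Sigma\ge(n-b')(n-C_1L)$.

If $F^*$ has no cycle, then $\xi\le0$. So $b'\le b$ by Lemma~\ref{lem:discharge} and the trivial bound $b'\le n$, and we are done.

Otherwise put $C_2=K_0(k+3)/\sigma$. Lemmas~\ref{lem:discharge} and~\ref{lem:cycles} give $b'\le b+C_2$, and hence
$$
\Sigma\ge(n-b)(n-C_1L)-C_2n\qquad\text{and}\qquad\Sigma\ge n^2/100.
$$
If $n-b\le n/100$, the second inequality suffices. If not, then $C_2n\le100C_2(n-b)$, and the first gives the result with $C=C_1+100C_2$.
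\end{proof}

For disconnected graphs we need an elementary calculation, which is carried out in the Appendix.

\begin{lemma}\label{lem:opt}
Let $0\le d\le\tau$. The maximum of $\alpha\beta$ subject to $0\le\beta\le\alpha\le1$ and $2\alpha+\sigma\beta\le d$ equals $1-\phi_\tau(d)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C$ be as in Proposition~\ref{prop:main}. Since $L=O(\log n)$, it is enough to prove the bounds with the factor $1-CL/n$, and we may assume that this factor is positive. If $G$ is connected and $d\ge2$, then $b\le(d-2)n/\sigma$, so the proposition gives $\rho(G)\ge(1-CL/n)\frac{\tau-d}{\tau-2}$.

In general, let the components of $G$ have parameters $n_i$, $m_i$ and $b_i$. Let $\alpha n$ be the total order of the components that are not trees, and let $\beta n=\sum_ib_i$. A tree has $b_i=0$. Every other component has $b_i\le n_i\le\alpha n$ and $2m_i\ge2n_i+\sigma b_i$. So $(\alpha,\beta)$ satisfies the constraints of Lemma~\ref{lem:opt}. Applying the proposition to each component, we obtain
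$$
\sum_{v\in V}\bn(G,v)\le\sum_i\big(b_in_i+CL(n_i-b_i)\big)\le\alpha\beta n^2+CL(1-\beta)n.
$$
As $1-\beta\le1-\alpha\beta$, this yields $\rho(G)\ge(1-CL/n)(1-\alpha\beta)\ge(1-CL/n)\phi_\tau(d)$.
\end{proof}

\section{The rate $\phi_\tau(d)$ is attained}

We now prove Theorem~\ref{thm:upper}. The extremal graphs consist of a highly flammable part with average degree close to $\tau$, together with leaves and isolated vertices. In~\cite{P1,P2} flammable graphs are obtained from random constructions. We use instead many copies of one graph of large girth, joined through a bounded number of hubs. For type A the local structure is that of the graphs in~\cite{P2}, and for type E our graphs are a substitute for those in~\cite{P1}.

The \emph{universal cover} of a connected graph $B$, rooted at a vertex $v$, is the tree of non-backtracking walks starting at $v$. A \emph{front} in a rooted tree is a sequence $U_0,U_1,\ldots$ of vertex sets such that $U_0$ consists of the root, and $U_t$ is obtained from the set of children of $U_{t-1}$ by deleting at most $f_t$ vertices.

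\begin{lemma}\label{lem:growth}
For every $\eta>0$ there are an integer $t_0\ge 1$ and a connected graph $B$, with all degrees between $2$ and $k+4$ and average degree at most $\tau+\eta$, such that every front in every rooted universal cover of $B$ satisfies $|U_t|\ge2^{(t-t_0)/2}$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
For types A, B and D take $K_{k+1,k+3}$, $K_{k+1,k+2}$ and $K_{k+2}$, respectively. Each has average degree exactly $\tau$.

For type C take $k+2$ disjoint paths on $q$ vertices, and $(k-1)q+2$ further vertices. Join each further vertex to exactly one vertex of every path, in such a way that all path vertices get degree $k+1$. This is possible because each path lacks $(k+1)q-2(q-1)=(k-1)q+2$ edges. The further vertices have degree $k+2$, and the average degree is
$$
\frac{(k+2)(2kq+2)}{(2k+1)q+2}\longrightarrow\frac{2k(k+2)}{2k+1}=\tau\qquad(q\to\infty).
$$

For type E take the graph just described with $3$ in place of $k$, and subdivide every edge once. Subdividing changes the average degree from $x$ to $4x/(2+x)$, and so changes the limit from $\frac{30}7$ to $\frac{30}{11}$. For types C and E we fix a sufficiently large $q$.

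Now consider a front, and put $u_t=|U_t|$. In every case $u_1\ge1$.

\emph{Type A.} One of $U_0$ and $U_1$ consists of $(k+3)$-vertices. If $U_t$ is a non-empty set of $(k+3)$-vertices, then $u_{t+1}\ge(k+2)u_t-k\ge2u_t$ and $u_{t+2}\ge ku_{t+1}-k\ge2u_t$. This gives the required growth.

\emph{Types B, C and D.} Let $h_t$ be the number of $(k+2)$-vertices in $U_t$. For $t\ge2$ we have $u_t\ge ku_{t-1}+h_{t-1}-f_t$, that is,
\begin{equation}\label{eq:rec}
u_t-1\ge k(u_{t-1}-1)+h_{t-1}+(k-1-f_t).
\end{equation}
The last bracket is non-negative, except that it equals $-1$ when $t=2$ and the type is B. In that case either $h_1\ge1$ or $u_1\ge2$, according to the degree of the root. Hence $u_t\ge1$ for all $t$, and from $t=2$ onwards $u_t-1$ at least doubles at each step.

It remains to find a bounded $t\ge3$ with $h_{t-1}\ge1$ or $f_t\le k-2$, since then $u_t\ge2$. For type D this is the definition of the type. For type B we can take $t=3$ or $t=4$. For type C, a vertex of $U_{q+2}$ and its ancestors in $U_2,\ldots,U_{q+1}$ form a path on $q+1$ vertices. This path contains a $(k+2)$-vertex, because the $(k+1)$-vertices of the cover induce disjoint paths on $q$ vertices.

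\emph{Type E.} The levels alternate between subdividing vertices and branch vertices, the latter having degree $4$ or $5$. Suppose that $U_t$ consists of branch vertices, $h_t$ of them of degree $5$. Then $u_{t+1}\ge3u_t+h_t-1$ and $u_{t+2}\ge u_{t+1}-1$, so
$$
u_{t+2}-1\ge3(u_t-1)+h_t.
$$
Thus no $U_t$ is empty. As for type C, we have $h_t\ge1$ on one of the first $q+1$ branch levels, and the required growth follows.
\end{proof}

A \emph{cover} of $B$ is a graph with a homomorphism onto $B$ that is bijective on each neighbourhood. A finite connected cover has the same average degree and the same universal cover as $B$. It is well known that $B$ has finite connected covers of arbitrarily large girth; a proof is recalled in the Appendix. The next lemma shows that no strategy can keep the fire from leaving such a cover through a sparse set of exits.

\begin{lemma}\label{lem:escape}
For every $0<\eta<1$ there are a connected graph $R$, a non-empty set $S\subseteq V(R)$ and an integer $t^*$ such that
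$$
2|E(R)|+2|S|\le(\tau+5\eta)|V(R)|
$$
and the following holds. Let $G$ be any graph containing $R$ together with distinct vertices $z_u\notin V(R)$, $u\in S$, where $z_u$ is adjacent to $u$. Then in every play starting in $R$, some $z_u$ is burning after round $t^*$.
\end{lemma}

\begin{proof}
Take $B$ and $t_0$ from Lemma~\ref{lem:growth}. Choose $r\ge1$ with $(k+4)(1-\eta)^r\le\eta$, and then $t\ge t_0$ with $2^{(t-t_0)/2}>k(t+r)$. Put $t^*=t+r$, and let $R$ be a finite connected cover of $B$ with girth greater than $2t^*+1$.

For each ordered pair $(x,y)$ of adjacent vertices of $R$, fix a path $P_{xy}$ on $r$ vertices that starts at $y$ and avoids $x$. Select each vertex independently with probability $\eta$, and then add one vertex from each $P_{xy}$ that was missed. The expected size of the resulting set is at most $\big(\eta+(k+4)(1-\eta)^r\big)|V(R)|$. So some set $S$ with $|S|\le2\eta|V(R)|$ meets every $P_{xy}$. This gives the stated inequality.

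Consider a play starting at $v\in V(R)$. The ball of radius $t^*$ around $v$ in $R$ is a tree, which we identify with the top of the universal cover. We count each vertex among its own ancestors. Whenever a vertex of this tree of depth at least $i$ is protected in round $i$, mark its ancestor at depth $i$. Let $U_i$ be the set of vertices of depth $i$ with no marked ancestor. At most $f_i$ vertices of depth $i$ are marked, so $U_0,\ldots,U_t$ is an initial segment of a front, and $|U_t|>kt^*$. A vertex of $U_i$ is not protected in the first $i$ rounds, so by induction it is burning after round $i$.

For each $y\in U_t$, with parent $x$, follow $P_{xy}$ from $y$ to a vertex $u\in S$, and then step to $z_u$. These paths have at most $r$ edges each. They are pairwise disjoint, since they run through disjoint subtrees. At most $kt^*$ vertices are protected in the first $t^*$ rounds, so one of the paths contains none of them. Its last vertex is burning after round $t+r=t^*$.
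\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For the first assertion, let $(\alpha,\beta)$ attain the maximum in Lemma~\ref{lem:opt}. For the second, let $\alpha=1$ and $\beta=(d-2)/\sigma$. In both cases $0\le\beta\le\alpha\le1$ and $2\alpha+\sigma\beta\le d$, and the bound to be proved is $\rho(G)\le1-\alpha\beta+o(1)$. If $\beta=0$, an edgeless graph or a path will do, so assume $\beta>0$.

Fix $0<\eta<1$, take $R$, $S$ and $t^*$ from Lemma~\ref{lem:escape}, and put
$$
h=|V(R)|,\qquad N=\left\lfloor\frac{\sigma}{\sigma+5\eta}\cdot\frac{\beta n}{h}\right\rfloor.
$$
Take $N$ disjoint copies of $R$. For each $u\in S$ add a \emph{hub} $z_u$ adjacent to all $N$ copies of $u$. The result is connected, and for large $n$ it has fewer than $\lfloor\alpha n\rfloor$ vertices. Attach leaves to the vertices of the copies, as evenly as possible, until there are $\lfloor\alpha n\rfloor$ vertices. Finally, add isolated vertices to obtain a graph $G$ of order $n$. This graph is connected if $\alpha=1$, and its degree sum is at most
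$$
(\tau+5\eta)Nh+2(\alpha n-Nh)=(\sigma+5\eta)Nh+2\alpha n\le dn.
$$

Call a copy of $R$ together with its leaves a \emph{block}. With $\eta$ and $d$ fixed, each block has $O(1)$ vertices. Suppose that the fire starts in a copy of $R$. By Lemma~\ref{lem:escape}, some hub is burning after round $t^*$. This hub has a neighbour in every block. Hence every block in which nothing is protected during the first $t^*+h+1$ rounds burns completely. At most $k(t^*+h+1)=O(1)$ blocks are exceptions, so $\alpha n-O(1)$ vertices burn. It follows that
$$
1-\rho(G)\ge\frac{Nh}{n}\cdot\frac{\alpha n-O(1)}{n}=\frac{\sigma}{\sigma+5\eta}\,\alpha\beta-O(1/n).
$$
Letting $\eta$ tend to zero sufficiently slowly with $n$ proves both assertions. The sharper error term for constant schedules with $k\ge2$ is proved in the Appendix.
\end{proof}

\section{Open Problems}

For constant schedules with $k\ge2$, our results give the least surviving rate up to an additive error $O(\log n/n)$. For one firefighter only the lower bound is known to this precision. The graphs in Lemma~\ref{lem:growth} approach the average degree $\frac{30}{11}$ only as $q\to\infty$, which suggests that the true error may be larger.

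\begin{problem}
Find the order of magnitude of the least value of $\rho_1(G)$ over $n$-vertex graphs with average degree at most $\frac{30}{11}$.
\end{problem}

Monotonicity of $f$ is what limits the number of types to five.

\begin{problem}
Find the threshold for sequences that are not monotone, such as $(1,2,1,2,\ldots)$. Is the least surviving rate still $\phi_\tau(d)$, with $\tau$ the threshold?
\end{problem}

Our extremal graphs are far from planar, and the questions about planar graphs raised in~\cite{EHMS,P2} are not resolved here.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
If $\tau\le4$, then $\sigma\le2$ and
$$
d\ge2\alpha+\sigma\beta=\frac\tau2(\alpha+\beta)+\frac{2-\sigma}2(\alpha-\beta)\ge\tau\sqrt{\alpha\beta},
$$
with equality for $\alpha=\beta=d/\tau$.

If $\tau>4$, we use $\alpha\beta\le\alpha(d-2\alpha)/\sigma$. On $[0,1]$ the right side is largest at $\alpha=\min\{1,d/4\}$. There it equals $d^2/(8\sigma)$ if $d\le4$, and $(d-2)/\sigma$ if $d\ge4$. The corresponding $\beta=(d-2\alpha)/\sigma$ lies in $[0,\alpha]$, because $\sigma>2$ and $d\le\tau$.
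\end{proof}

\begin{proof}[Proof that covers of large girth exist]
Suppose that a graph has girth $\ell$ and has $M\ge1$ cycles of length $\ell$. Form a double cover by replacing each vertex with a pair of vertices, and each edge with one of the two perfect matchings between the corresponding pairs, chosen independently and uniformly. The cover has no shorter cycle, and each of its $\ell$-cycles projects onto an $\ell$-cycle. Each $\ell$-cycle lifts to two $\ell$-cycles with probability $\frac12$, and to a single $2\ell$-cycle otherwise. The expected number of $\ell$-cycles in the cover is therefore $M$. The trivial double cover has $2M$ of them, so some double cover has fewer than $M$. Iterating raises the girth as far as we wish, and we then take a component.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:upper}]
Let $f=(k,k,\ldots)$ with $k\ge2$, and let $\alpha$ and $\beta>0$ be as before. Pra\l{}at~\cite{P2} proved that a uniformly random bipartite graph with $(k+3)N$ vertices of degree $k+1$ on one side and $(k+1)N$ vertices of degree $k+3$ on the other has $\rho_k=\Theta(\log N/N)$, with probability tending to one. So there is a constant $A$ such that, for every large multiple $h$ of $2k+4$, some $h$-vertex graph $R$ has average degree $\tau$ and $h\rho(R)\le A\log h$.

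A fire touches only one component, so $R$ has at most $1+A\log h$ components. Make $R$ connected by adding at most $A\log h$ edges; this cannot increase $\rho(R)$.

Let $h$ be the largest multiple of $2k+4$ with $\sigma h+2A\log n\le\sigma\beta n$, so that $h=\beta n-O(\log n)$. Attach leaves to $R$ as evenly as possible until there are $\lfloor\alpha n\rfloor$ vertices, and add isolated vertices to obtain a graph $G$ of order $n$. Its degree sum is at most $\tau h+2A\log n+2(\alpha n-h)\le dn$, and each vertex of $R$ carries at most $M=O(1)$ leaves.

Let the fire start at $v\in V(R)$, and put $x=\sn(R,v)$. Any play in $G$ restricts to a play in $R$. Hence at most $x$ vertices of $R$ are saved, and by Lemma~\ref{lem:time} no vertex of $R$ catches fire after round $x$. A saved leaf is therefore attached to a saved vertex or is protected by round $x+1$. So at most $x+Mx+k(x+1)$ vertices of the non-trivial component are saved. The average of $x$ over $v\in V(R)$ is $O(\log n)$, and thus
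$$
1-\rho(G)\ge\frac hn\cdot\frac{\alpha n-O(\log n)}{n}=\alpha\beta-O\left(\frac{\log n}n\right).\qedhere
$$
\end{proof}

\end{document}
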